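\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Derivations and group actions on WLS manifolds]
{Derivations and finite abelian group actions on weakly Lefschetz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mundet i Riera: if $X$ is a weakly Lefschetz
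cohomologically symplectic manifold, $(\ZZ/m)^k$ acts on $X$ with stabilizers of bounded
order, and $m$ is large, then some map $X\to T^k$ is injective in cohomology.
The proof rests on the observation that a cohomologically trivial homeomorphism of period $m$
defines a derivation of degree $-1$ of the ring $H^*(X)/m$. It uses no abelian covers of $X$,
and it gives an explicit bound on $m$.

Separately, we use the same derivations to prove a stronger form of the theorem on abelian
covers on which the original proof was based.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, orientable topological manifold of dimension $n$. For
$\Omega\in H^2(X;\RR)$, let $R_\Omega\subseteq H^*(X;\RR)$ be the subalgebra generated by
$H^1(X;\RR)$ and $\Omega$. Following I. Mundet i Riera \cite{Mu}, we call $X$ {\it weakly
Lefschetz cohomologically symplectic} (WLS) if $\Omega$ can be chosen so that:
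\begin{enumerate}
\item[(W1)] $R_\Omega$ contains a nonzero class of degree $n$,
\item[(W2)] each nonzero class in $H^1(X;\RR)$ has nonzero product with some class of degree
$n-1$ in $R_\Omega$.
\end{enumerate}
Compact connected K\"ahler manifolds are the basic examples. Our purpose is to give a simple
proof of the main theorem of \cite{Mu}.

Actions are continuous but not necessarily effective, $T^k$ is the $k$-torus, and cohomology
has integer coefficients unless others are indicated.

\subsection{Carlsson's conjecture for large groups acting on WLS manifolds}

G. Carlsson \cite{Ca} conjectured that the mod $p$ Betti numbers of a finite complex with a free
action of $(\ZZ/p)^k$ add up to at least $2^k$. A recent preprint of K. VandeBogert \cite{VB}
gives a proof for $p=2$. For primes that are large in terms of the space, the conjecture was
proved by B. Hanke \cite{Ha} for products of spheres, by J. Daura Serrano \cite{Da} for manifolds
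with a map of nonzero degree to a $2$-step nilmanifold, and by Mundet i Riera for WLS manifolds.
The last result comes from the following theorem.

\begin{theorem}
\label{thm:main}
Given a WLS manifold $X$ and a number $C$, there is a number $C'$ with the following property.
If $m\geq C'$ is an integer and $(\ZZ/m)^k$ acts on $X$ with all stabilizers of order at most $C$,
then there is a continuous map $\phi:X\to T^k$ for which $\phi^*:H^*(T^k)\to H^*(X)$ is injective.
In particular, $\sum_jb_j(X;\QQ)\geq 2^k$.
\end{theorem}

This contains \cite[Theorem 1.2]{Mu}, where $m$ is a prime power, and \cite[Corollary 1.3]{Mu}.
Our proof gives a value of $C'$ in terms of $C$ and the ring $H^*(X)$, see (\ref{eq:constant}).

\subsection{The rotation morphism and the idea of the proof}
\label{ss:idea}

A homeomorphism or an action is {\it $H^1$-trivial} (resp. {\it $H^*$-trivial}) if it induces the
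identity on $H^1$ (resp. $H^*$). Let a finite group $G$ act $H^1$-trivially on a closed connected
manifold $X$. The Serre spectral sequence of the Borel fibration $X\to X_G\to BG$ has a differential
$$d_2:H^1(X)\longrightarrow H^2(BG)\simeq\Hom(G,\RR/\ZZ).$$
We write $\rho_g(\alpha):=(d_2\alpha)(g)$. The map
$$\rho:G\to\Hom(H^1(X),\RR/\ZZ),\qquad g\mapsto\rho_g,$$
is the {\it rotation morphism} of \cite{Mu}. As in that paper, the proof of Theorem \ref{thm:main}
has two halves. The first one bounds the kernel of $\rho$.

\begin{theorem}
\label{thm:kernel}
For each WLS manifold $X$ of dimension $n\geq1$ there is an integer $d\geq 1$ with the following
property. If $\ZZ/m$ acts $H^*$-trivially on $X$ with trivial rotation morphism, and the order of
every stabilizer divides $c$, then $m$ divides $dc^n$.
\end{theorem}

The second half produces a nonzero product of classes of degree one from a large image of $\rho$.
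In \cite{Mu} this is the longest step. It starts from a hypothetical sequence of actions, finds an
abelian cover of $X$ with finitely generated cohomology, shows that its monodromy is finite, and
proves that a spectral sequence degenerates by comparing it with three families of spectral
sequences, with control of the torsion on each page.

We avoid all of this by using $d_2$ on the whole of $H^*(X)$. If $g$ is $H^*$-trivial and $g^m=\Id$,
then $d_2$ extends $\rho_g$ to a derivation $D_g$ of the ring $H^*(X)/m$. Applying $k$ such
derivations to a suitable product $\alpha_1\cdots\alpha_k$ gives an element of large order in $\ZZ/m$,
so the product is not torsion. The same derivation gives Theorem \ref{thm:kernel}, and replaces the
study of lifts of actions to circle bundles in \cite[\S5]{Mu}. Besides Poincar\'e duality and the
multiplicative structure of the Serre spectral sequence, we only use Minkowski's bound on finite
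subgroups of $\GL(r,\ZZ)$ and basic dimension theory.

Several of these ideas are borrowed. The division into two halves, the use of Minkowski's bound and
the passage to an integral class $\Omega$ come from \cite{Mu}. Derivations of degree $-1$ are a
standard tool for torus actions, and our model is the work of C. Allday and V. Puppe \cite{AP} and of
G. Lupton and J. Oprea \cite{LO} on the toral rank of spaces of Lefschetz type; see \cite{Pu} for
other uses of products in Carlsson's problem. The computation in \S\ref{ss:blanchard} is a version
modulo $m$ of an argument of A. Blanchard \cite{Bl}. The use of the top row of the spectral sequence
in \S\ref{ss:top-row} goes back to W. Browder \cite{Br} and D.H. Gottlieb \cite{Go}.

\subsection{Abelian covers}

The result on abelian covers, \cite[Theorem 1.9]{Mu}, is no longer needed for Theorem \ref{thm:main}.
It has other applications, however, and derivations give a short proof of it too.

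For a direct summand $K$ of $H^1(X)$, put $K^*=\Hom(K,\ZZ)$, $V_K=\Hom(K,\RR)$ and
$T_K=V_K/K^*=\Hom(K,\RR/\ZZ)$. Evaluation is a surjection $\pi_1(X)\to K^*$. Let $X_K\to X$ be the
corresponding regular cover, and let $\psi_K:X\to T_K$ be its classifying map.

\begin{theorem}
\label{thm:covers}
For each closed connected topological manifold $X$ there are a direct summand $K$ of $H^1(X)$ and a
number $C_2$ such that:
\begin{enumerate}
\item for every $H^1$-trivial action of a finite group $G$ on $X$, the restriction map
$\rho(G)\to T_K$ has kernel of order at most $C_2$,
\item $H^*(X_K)$ is a finitely generated abelian group,
\item some subgroup $K_0^*\leq K^*$ of finite index acts trivially on $H^*(X_K)$, and the rational
Serre spectral sequence of $X_K\times_{K_0^*}V_K\to V_K/K_0^*$ degenerates at $E_2$,
\item $\psi_K^*:H^*(T_K)\to H^*(X)$ is injective.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.9]{Mu}, $G$ is a $p$-group, $C_2$ depends on a bound for $|\Ker\rho|$, and $K$
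depends on the action. The results of that paper on elementary abelian groups and on the discrete
degree of symmetry are deduced in \cite[\S6]{Mu} from its Theorems 1.9 and 1.10. We recover these
two tools (for the second, see Remark \ref{rem:exponent}), but we do not repeat those deductions.

\subsection{Contents}
The derivations are defined in Section \ref{s:derivations}. Theorem \ref{thm:kernel} is proved in
Section \ref{s:kernel} and Theorem \ref{thm:main} in Section \ref{s:main}. Section \ref{s:covers},
on which nothing else depends, proves Theorem \ref{thm:covers}.

\subsection{More notation}
Cup products are written by juxtaposition. For an abelian group or a ring $A$ we write $A/m$ for
$A/mA$ and $\Tor A$ for the torsion subgroup. A {\it derivation} of a graded ring is an additive
map $D$ of degree $-1$ such that $D(xy)=(Dx)y+(-1)^{\deg x}x\,Dy$.

\section{Derivations and the rotation morphism}
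\label{s:derivations}

In this section $X$ is any closed connected manifold. By naturality of the spectral sequence,
$\rho_g$ depends only on the periodic homeomorphism $g$, and not on the finite group containing it.
For the same reason, if $\pi:X'\to X$ is a map, $g'$ is an $H^1$-trivial periodic homeomorphism of
$X'$ and $\pi g'=g\pi$, then $\rho_{g'}(\pi^*\alpha)=\rho_g(\alpha)$.

Let $g$ be an $H^*$-trivial homeomorphism of $X$ with $g^m=\Id$, and let $\ZZ/m$ act on $X$ through
$1\mapsto g$. The spectral sequence of the Borel fibration has $E_2^{p,q}=H^p(\ZZ/m;H^q(X))$, with
trivial action on the coefficients. Let $t\in E_2^{2,0}$ correspond to the character $1\mapsto 1/m$.
The cohomology of cyclic groups gives $E_2^{3,0}=0$ and, for $j\geq1$, isomorphisms
\begin{equation}
\label{eq:periodicity}
H^q(X)/m\stackrel{\simeq}{\longrightarrow}E_2^{2j,q},\qquad x\mapsto t^jx.
\end{equation}
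So for $x\in H^q(X)=E_2^{0,q}$ we may define $D_gx\in H^{q-1}(X)/m$ by
$$d_2x=t\,D_gx.$$

\begin{lemma}
\label{lemma:derivation}
$D_g$ induces a derivation of $H^*(X)/m$. For $\alpha\in H^1(X)$, the element
$D_g\alpha\in H^0(X)/m=\ZZ/m$ satisfies $(D_g\alpha)/m=\rho_g(\alpha)$ in $\RR/\ZZ$.
\end{lemma}
\begin{proof}
$D_g$ is additive, so it vanishes on $mH^*(X)$. It satisfies the Leibniz rule because $d_2$ does and
$t$ is central. The last assertion is the definition of $\rho_g$.
\end{proof}

We also record three elementary facts.

\begin{enumerate}
\item[(F1)] Let $\alpha_1,\dots,\alpha_k$ be elements of degree one of a graded ring, let $N$ be an
integer, and let $D_1,\dots,D_k$ be derivations with $D_i\alpha_i=N$ and $D_i\alpha_j=0$ for $i\neq j$.
Then $D_i(\alpha_i\cdots\alpha_k)=N\alpha_{i+1}\cdots\alpha_k$, and therefore
$$D_k\cdots D_1(\alpha_1\cdots\alpha_k)=N^k.$$
\item[(F2)] Classes $\alpha_1,\dots,\alpha_k\in H^1(X)=[X,S^1]$ define a map $\phi:X\to T^k$. If
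$\alpha_1\cdots\alpha_k$ is not torsion then $\phi^*$ is injective, since every nonzero ideal of the
exterior algebra $H^*(T^k)$ contains a nonzero multiple of the top class.
\item[(F3)] There is an integer $M=M(X)\geq1$ such that $g^M$ is $H^*$-trivial for every periodic
homeomorphism $g$ of $X$. Indeed, for a finitely generated abelian group $A$ the map
$\Aut A\to\Aut(A/\Tor A)\simeq\GL(r,\ZZ)$ has finite kernel, and by Minkowski's theorem (see \cite{Se})
the finite subgroups of $\GL(r,\ZZ)$ have bounded order.
\end{enumerate}

\section{Proof of Theorem \ref{thm:kernel}}
\label{s:kernel}

By Poincar\'e duality, (W1) and (W2) say that $R_\Omega$ contains $H^n(X;\RR)$ and $H^{n-1}(X;\RR)$.
This condition on $\Omega$ is open and invariant under nonzero scaling, so it holds for the image of
some integral class $\omega\in H^2(X)$. Hence there is an integer $\delta\geq1$ such that
\begin{equation}
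\label{eq:delta}
\delta H^{n-1}(X)\oplus\delta H^n(X)\ \text{ lies in the subring generated by $H^1(X)$ and $\omega$.}
\end{equation}
Define
$$a:=n!\,\delta,\qquad d:=\delta a^n.$$
Let $G=\ZZ/m$ act as in the statement, and let $t$ and $D=D_g$ be as in Section \ref{s:derivations}.
The hypothesis on the rotation morphism says that $D$ vanishes on $H^1(X)$. Fix a generator $\mu$ of
$H^n(X)$.

\subsection{The class $d\mu$ is a permanent cycle}
\label{ss:blanchard}

Let $u=\beta_1\cdots\beta_s\omega^j$ be a monomial of degree $n-1$, with $\beta_i\in H^1(X)$. The class
$u\omega$ has degree $n+1$, so it vanishes, and
$$0=D(u\omega)=(-1)^s(j+1)\,u\,D\omega\qquad\text{in }H^n(X)/m.$$
Since $j+1\leq n$, it follows from (\ref{eq:delta}) that $v\,D(a\omega)=0$ for all $v\in H^{n-1}(X)$.
By Poincar\'e duality, the cup product identifies the torsion free group $H^1(X)$ with
$\Hom(H^{n-1}(X),\ZZ)$. So a class in $H^1(X)$ whose product with every $v$ is divisible by $m$ is
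itself divisible by $m$. We conclude that $D(a\omega)=0$, that is, $d_2(a\omega)=0$.

We also have $d_3(a\omega)=0$, because $E_2^{3,0}=0$. For degree reasons, $a\omega$ and all the classes
in $H^1(X)$ are therefore permanent cycles. So is every element of the ring that they generate, and by
(\ref{eq:delta}) this ring contains $d\mu$.

\subsection{The class $(ct)^n$ vanishes in $H^*(X_G)$}
\label{ss:nilpotent}

The character $\chi:G\to\CC^\times$ with $\chi(1)=e^{2\pi ic/m}$ is trivial on every stabilizer. So for
each $x\in X$ there is a continuous $f:X\to\CC$ such that $f(x)\neq0$ and $f(\gamma y)=\chi(\gamma)f(y)$
for all $\gamma\in G$ and $y\in X$: define $f$ on the orbit of $x$, extend it, and average. By compactness,
finitely many of these functions form an equivariant map $X\to\CC^{l+1}\setminus\{0\}$. The induced map
$$X_G\longrightarrow X/G\longrightarrow\CP^l$$
pulls the tautological bundle back to the line bundle associated with $\chi^{\pm1}$, so it pulls the
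hyperplane class back to $\pm ct$.

The compact metrizable space $X/G$ has covering dimension at most $n$. Indeed, the points with a given
stabilizer form a locally closed subset of $X$, which is a countable union of compact sets that inject
into $X/G$; and a separable metric space that is a countable union of closed subsets of dimension at most
$n$ has dimension at most $n$ \cite[Theorem III 2]{HW}. Hence $X/G\to\CP^l$ factors up to homotopy through
a polyhedron of dimension at most $n$, the nerve of a fine open cover. As $2n>n$, we get $(ct)^n=0$ in
$H^{2n}(X_G)$.

\subsection{Conclusion of the proof}
\label{ss:top-row}

By \S\ref{ss:nilpotent}, $c^nt^n$ is zero in $E_\infty^{2n,0}$. Multiplying by the permanent cycle $d\mu$,
we see that $dc^nt^n\mu$ is zero in $E_\infty^{2n,n}$. No nonzero differential arrives in the top row
$q=n$, so $dc^nt^n\mu$ is already zero in $E_2^{2n,n}$. By (\ref{eq:periodicity}), $t^n\mu$ has order $m$
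in this group. Hence $m$ divides $dc^n$. \qed

\begin{remark}
\label{rem:exponent}
For effective actions of cyclic $p$-groups, \cite[Theorem 1.10]{Mu} has the exponent $n/2$ in place of
$n$. We do not need this, but it also follows from \S\ref{ss:blanchard}. The Leray spectral sequence of
$X_G\to X/G$, in \v{C}ech cohomology, has coefficient sheaves with stalks $H^q(BG_x)$. These vanish for
$q=1$ and are killed by $c$ for $q=2$. So $H^1(X_G)$ and $cH^2(X_G)$ are pulled back from $X/G$, and
hence so is $\delta(ac)^{\lfloor n/2\rfloor}\mu\in H^n(X)$. One now finishes as in \cite{Mu}: for an
effective action preserving the orientation, the image of $H^n(X/G)$ lies in $|G|H^n(X)$
\cite[Lemma 4.4]{Mu21}, so $m$ divides $\delta(ac)^{\lfloor n/2\rfloor}$.
\end{remark}

\section{Proof of the main theorem}
\label{s:main}

We may assume that $n\geq 1$ and that $C$ is a positive integer. Let $d$ be given by Theorem
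\ref{thm:kernel} and $M$ by (F3). Define
\begin{equation}
\label{eq:constant}
\tau:=|\Tor H^*(X)|,\qquad N:=d\,(C!)^n,\qquad C':=M\tau N^{n+1}+1.
\end{equation}
Let $m\geq C'$ and let $G=(\ZZ/m)^k$ act with stabilizers of order at most $C$. The subgroup $MG$ acts
$H^*$-trivially, and it is isomorphic to $(\ZZ/m')^k$ for some $m'\geq m/M$. Replacing $G$ by $MG$, we
may assume that the action is $H^*$-trivial and that $m>\tau N^{n+1}$.

Suppose first that $k\leq n+1$. Theorem \ref{thm:kernel}, applied with $c=C!$ to the cyclic subgroups of
$\Ker\rho$, shows that $N$ annihilates $\Ker\rho$. The characters $g\mapsto\rho_g(\alpha)$, for
$\alpha\in H^1(X)$, form a group whose common kernel is $\Ker\rho$. By duality for finite abelian groups,
this group contains every character vanishing on $\Ker\rho$. In particular it contains $N$ times any
character of $G$. So, if $g_1,\dots,g_k$ is the standard basis of $G$, there are classes
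$\alpha_1,\dots,\alpha_k\in H^1(X)$ with
$$\rho_{g_i}(\alpha_i)=N/m,\qquad\rho_{g_i}(\alpha_j)=0\quad\text{for }i\neq j.$$
By Lemma \ref{lemma:derivation} and (F1),
$$D_{g_k}\cdots D_{g_1}(\tau\,\alpha_1\cdots\alpha_k)=\tau N^k\qquad\text{in }\ZZ/m.$$
The right hand side is nonzero because $0<\tau N^k<m$. Thus $\tau\,\alpha_1\cdots\alpha_k\neq0$, so
$\alpha_1\cdots\alpha_k$ is not torsion, and (F2) gives the map $\phi$.

Finally, $k>n+1$ is impossible: applied to a subgroup isomorphic to $(\ZZ/m)^{n+1}$, the argument above
would give a nonzero class in $H^{n+1}(X)$. Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:covers}}
\label{s:covers}

\subsection{Choosing the subgroup $K$}

Let $\pP$ be the set of all $H^1$-trivial periodic homeomorphisms of $X$, and let
$$B:=\{\alpha\in H^1(X)\mid\rho_g(\alpha)=0\text{ for all }g\in\pP\}.$$
The classes with a nonzero multiple in $B$ form a direct summand of $H^1(X)$. Let $K$ be a complement to
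it. Then $K$ is free abelian, $K\cap B=0$, and $H^1(X)/(K+B)$ is finite, say of order $C_2$. An element of
$\rho(G)$ that vanishes on $K$ is a character of this finite group. This proves (1).

Fix a basis $\alpha_1,\dots,\alpha_k$ of $K$. We use the same symbol for a class in $K$ and for its
pullbacks to covers of $X$.

Each $g\in\pP$ preserves the morphism $\pi_1(X)\to K^*$, so it lifts to a homeomorphism $h$ of $X_K$ that
commutes with $K^*$. If $g$ has order $m$, then $h^m$ is a deck transformation $\lambda\in K^*$.

\begin{lemma}
\label{lemma:lift}
If $\alpha\in K$ and $m$ divides $\lambda(\alpha)$, then $\rho_g(\alpha)=0$.
\end{lemma}
\begin{proof}
Let $G=\langle g\rangle$. The group $\Gamma$ of all lifts of elements of $G$ to $X_K$ is the abelian group
obtained from $K^*$ by adjoining $h$ with the relation $h^m=\lambda$. So $\alpha:K^*\to\ZZ$ extends to
$\Gamma$. Since $EG\times X_K\to X_G$ is a regular cover with group $\Gamma$, the class $\alpha$ extends
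to $X_G$, and $d_2\alpha=0$.
\end{proof}

\subsection{Finite generation}

The idea of deducing finite generation from the existence of roots of deck transformations is due to
Mundet i Riera \cite[\S6]{Mu21}. We carry it out by taking determinants.

We use the classical fact that $F^\times/\Tor F^\times$ is free abelian for every finitely generated field
$F$. (Such an $F$ is the function field of a normal projective variety whose field of constants $F_0$ is a
finite field or a number field. Taking divisors embeds $F^\times/F_0^\times$ in a free abelian group, and
$F_0^\times$ is free modulo torsion by the factorization of ideals and Dirichlet's unit theorem.)

\begin{lemma}
\label{lemma:unipotent}
$H_*(X_K)$ is a finitely generated abelian group, and for some integer $e\geq1$ the subgroup $eK^*$ acts
on it by unipotent automorphisms.
\end{lemma}
\begin{proof}
Since $X$ has the homotopy type of a finite complex \cite{We}, $L:=H_*(X_K)$ is a finitely generated module
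over the Noetherian ring $A:=\ZZ[K^*]$. Let $P$ be one of the finitely many primes minimal over $\Ann L$,
and let $F$ be the fraction field of $A/P$. Then $L\otimes_AF$ has finite dimension $r\geq1$ over $F$.
For any $g,h,m,\lambda$ as above, $h$ acts $F$-linearly on this space and $h^m$ acts as the scalar $\lambda$.
Hence
$$(\det h)^m=\lambda^r\qquad\text{in }F^\times.$$
Let $v:F^\times\to\ZZ$ be any morphism. The composition $K^*\to F^\times\to\ZZ$ is evaluation at some
$\alpha\in K$, and $\lambda(r\alpha)=m\,v(\det h)$. This holds for every $g\in\pP$, so $r\alpha\in K\cap B$
by Lemma \ref{lemma:lift}, and $\alpha=0$. As $v$ is arbitrary, the image of $K^*$ in $F^\times$ is
torsion, and hence finite.

Let $e$ be a common multiple of the orders of these images, as $P$ varies. For each $z\in K^*$, the element
$z^e-1$ of $A$ lies in every $P$, so it is nilpotent modulo $\Ann L$. This is the unipotence. It also shows
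that the finitely generated ring $A/\Ann L$ is integral over $\ZZ$, so $L$ is finitely generated over $\ZZ$.
\end{proof}

By the universal coefficient theorem, this proves (2).

\subsection{Derivations over the rationals}

Let $X':=X_K/eK^*$, which is a connected finite cover of $X$.

\begin{lemma}
\label{lemma:rational}
There are derivations $D_1,\dots,D_k$ of $H^*(X';\QQ)$ such that $D_i\alpha_i=1$ and $D_i\alpha_j=0$ for
$i\neq j$.
\end{lemma}
\begin{proof}
By linear algebra it suffices to show that a class $\alpha\in K$ that is killed by every derivation of
$H^*(X';\QQ)$ is zero. Fix a homogeneous basis of $S:=H^*(X')/\Tor H^*(X')$. The Leibniz rule for a map $D$
of degree $-1$ is a finite system of homogeneous linear equations, with integer coefficients, in the matrix
entries of $D$. Its solutions over $\QQ$ and over $\ZZ/m$ are the derivations of $S\otimes\QQ$ and of $S/m$.
The value $D\alpha$ is an integral linear form in the same entries, and it vanishes on the rational
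solutions. So, for some integer $b\geq1$, $b$ times this form is an integral combination of the equations.
Therefore $b\,D\alpha=0$ for every $m$ and every derivation $D$ of $S/m$.

Let $\tau:=|\Tor H^*(X')|$, and let $M:=M(X')$ be given by (F3). For $g\in\pP$, the lift $h$ descends to a
periodic homeomorphism $g'$ of $X'$. Then $f:=(g')^M$ is $H^*$-trivial, say of order $m$. The derivation
$\tau D_f$ kills the torsion classes, so it induces a derivation of $S/m$. Thus $b\tau D_f\alpha=0$, and
$$\rho_g(b\tau M\alpha)=b\tau\rho_{g^M}(\alpha)=b\tau\rho_f(\alpha)=0.$$
Since $b\tau M$ does not depend on $g$, we get $b\tau M\alpha\in K\cap B$, and $\alpha=0$.
\end{proof}

By (F1), $\alpha_1\cdots\alpha_k$ is nonzero in $H^*(X';\QQ)$. So it is not torsion in $H^*(X)$, and (4)
follows from (F2).

\subsection{Monodromy and degeneration}

Let $z_1,\dots,z_k$ be the basis of $eK^*$ dual to $\alpha_1/e,\dots,\alpha_k/e$. Put
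$Y_j:=X_K/\langle z_{j+1},\dots,z_k\rangle$ and $A_j:=H^*(Y_j;\QQ)$, so that $Y_0=X'$ and $Y_k=X_K$. We
prove by induction on $j$ that pullback induces an isomorphism
\begin{equation}
\label{eq:quotient}
A_0/(\alpha_1,\dots,\alpha_j)\simeq A_j.
\end{equation}
Assume this for $j-1$. The derivation $D_j$ preserves the ideal $(\alpha_1,\dots,\alpha_{j-1})$, so it
descends to $A_{j-1}$. The infinite cyclic cover $Y_j\to Y_{j-1}$ is classified by $\alpha_j/e$. Its Wang
exact sequence
$$A_{j-1}\stackrel{\iota}{\longrightarrow}A_j\xrightarrow{z_j-1}A_j
\stackrel{\partial}{\longrightarrow}A_{j-1}\stackrel{\iota}{\longrightarrow}A_j,$$
in which $\iota$ is the pullback, satisfies $\partial\iota x=\pm\alpha_jx/e$ and $\iota\alpha_j=0$. The
action of $z_j$ on $A_j$ is unipotent, by Lemma \ref{lemma:unipotent} and the spectral sequence of the
cover $X_K\to Y_j$.

If $z_j$ acted nontrivially on $A_j$, some nonzero homogeneous $y$ would thus lie in both the kernel and
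the image of $z_j-1$. Then $y=\iota x$ for some $x$, and $\alpha_jx=\pm e\,\partial y=0$. Applying $D_j$
gives $x=\alpha_jD_jx$, so $y=\iota x=0$, a contradiction. Hence $z_j$ acts trivially. It follows that
$\iota$ is onto, with kernel $\partial\iota A_{j-1}=\alpha_jA_{j-1}$. This proves (\ref{eq:quotient}).

Taking $j=k$, we see that $H^*(X';\QQ)\to H^*(X_K;\QQ)$ is onto. So $eK^*$ acts trivially on
$H^*(X_K)/\Tor H^*(X_K)$. As in (F3), it follows that a subgroup $K_0^*\leq eK^*$ of finite index acts
trivially on $H^*(X_K)$. The covering $X_K\to X'$ factors through the inclusion of the fiber
$X_K\to X_K\times_{K_0^*}V_K$, so this inclusion is also onto in rational cohomology. By the Leray--Hirsch
theorem, the rational spectral sequence degenerates at $E_2$. This proves (3), and Theorem \ref{thm:covers}
follows. \qed

\begin{thebibliography}{99}

\bibitem{AP} C. Allday, V. Puppe, Bounds on the torus rank, in {\it Transformation groups, Pozna\'n 1985},
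Lecture Notes in Math. 1217, Springer, 1986, 1--10.

\bibitem{Bl} A. Blanchard, Sur les vari\'et\'es analytiques complexes,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 73} (1956), 157--202.

\bibitem{Br} W. Browder, Cohomology and group actions, {\it Invent. Math.} {\bf 71} (1983), 599--607.

\bibitem{Ca} G. Carlsson, Free $(\ZZ/2)^k$-actions and a problem in commutative algebra, in
{\it Transformation groups, Pozna\'n 1985}, Lecture Notes in Math. 1217, Springer, 1986, 79--83.

\bibitem{Da} J. Daura Serrano, Large and iterated finite group actions on manifolds admitting non-zero
degree maps to nilmanifolds, arXiv:2506.11174.

\bibitem{Go} D.H. Gottlieb, The trace of an action and the degree of a map,
{\it Trans. Amer. Math. Soc.} {\bf 293} (1986), 381--410.

\bibitem{Ha} B. Hanke, The stable free rank of symmetry of products of spheres,
{\it Invent. Math.} {\bf 178} (2009), 265--298.

\bibitem{HW} W. Hurewicz, H. Wallman, {\it Dimension theory}, Princeton University Press, 1941.

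\bibitem{LO} G. Lupton, J. Oprea, Cohomologically symplectic spaces: toral actions and the Gottlieb group,
{\it Trans. Amer. Math. Soc.} {\bf 347} (1995), 261--288.

\bibitem{Mu21} I. Mundet i Riera, Discrete degree of symmetry of manifolds, arXiv:2112.05599.

\bibitem{Mu} I. Mundet i Riera, Finite abelian group actions on weakly Lefschetz cohomologically symplectic
manifolds, arXiv:2507.22525.

\bibitem{Pu} V. Puppe, Multiplicative aspects of the Halperin--Carlsson conjecture,
{\it Georgian Math. J.} {\bf 16} (2009), arXiv:0811.3517.

\bibitem{Se} J.-P. Serre, Bounds for the orders of the finite subgroups of $G(k)$, in
{\it Group representation theory}, EPFL Press, 2007, 405--450.

\bibitem{VB} K. VandeBogert, Carlsson's conjecture and the generalized total rank conjecture in
characteristic two, arXiv:2607.22844.

\bibitem{We} J.E. West, Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk,
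{\it Ann. of Math.} {\bf 106} (1977), 1--18.

\end{thebibliography}

\end{document}
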